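\documentclass[aps,pra,onecolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal cancellation of multi-photon emission from a resonantly pumped two-level emitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level emitter with decay rate $\gamma$, pumped by a pulse of duration $T$, releases extra photons with a probability linear in $\gamma T$.
Time gating removes them, but it also discards single photons, so the total error stays linear.
Here, we show that a weak coherent field of the right shape, added to the fluorescence, cancels the linear term without loss or post-selection.
We derive the resulting probabilities for every photon number, with explicit error bounds, for pulses of arbitrary shape and chirp.
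After a $\pi$-pulse, the output is a pure single-photon Fock state up to an error of order $(\gamma T)^2$.
A square pulse gives $g^{(2)}(0)\simeq0.069(\gamma T)^2$ in place of $\gamma T/4$, and for a hyperbolic-secant pulse the required field is a copy of the pump.
Behind a fixed spectral filter, $g^{(2)}(0)$ becomes cubic in $T$.
We prove that no other coherent field improves either leading coefficient, and that no pulse shape improves either exponent.
\end{abstract}

\maketitle

\section{Introduction}

Pulsed resonance fluorescence from a two-level system (TLS), such as a charged quantum dot, is a leading source of indistinguishable photons.
Its purity is limited by re-excitation: an emitter that decays while the pulse is present can be pumped again~\cite{Fischer2017}.
The $n$-photon probability scales as $(\gamma T)^{n-1}$, so that $g^{(2)}(0)$ is linear in the pulse duration~\cite{Fischer2018}.
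Giorgino \textit{et al.} resolved this hierarchy up to four photons~\cite{Giorgino}.
They measured $g^{(2)}(0)=0.031$ under $\pi$-pulses, and reported a purity improvement of about $60\%$ from acquisition gating, at the cost of $8.5\%$ of the counts.

Other remedies are known.
A three-level cascade has a quadratic error~\cite{Hanschke}, and spectral filters reject part of the unwanted light~\cite{Das,Bermudez,Sbresny}.
Gonz\'alez-Ruiz \textit{et al.} found numerically that pump light leaking into the detection path can interfere destructively with the two-photon component~\cite{Gonzalez}.
This raises the question of how much multi-photon emission from a TLS is unavoidable once interference and filtering are used as well as possible.

Here, we answer this question for short pulses.
We find the coherent field that removes the leading re-excitation amplitude, and obtain the remaining statistics for all photon numbers.
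The smallest attainable $g^{(2)}(0)$ is quadratic in $T$ without a filter and cubic with one, and we give both coefficients in closed form.
Moreover, we show that the probability of not delivering exactly one photon becomes quadratic, which no time gate can achieve.
All results are analytical, and the proofs are given in the Supplementary Material (SM).

\section{Results}

\subsection{Auto-correlation functions}

We consider a TLS with Markovian decay and lowering operator $\sigma=\ket g\bra e$, initially in $\ket g$.
It is driven by $H(t)=\frac i2[\Omega(t)\sigma^\dagger-\Omega^*(t)\sigma]$, where $\Omega$ is any bounded complex function supported on $[0,T]$.
Detuning and chirp are contained in its phase.
We set $\eps=\gamma T$, denote by $U(t,s)$ the propagator of $H$ alone, and define
\begin{equation}
B(t)=\bra eU(t,0)\ket g,\qquad C(t)=\bra eU(T,t)\ket g,\qquad U(T,0)\ket g=A\ket g+b\ket e .
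\end{equation}
We assume $b\neq0$, which excludes only pulses that return the TLS to its ground state, such as even-$\pi$ pulses.
A pulse is \emph{inverting} if $|b|=1$.
In that case $P=|B|^2$ and $Q=|C|^2=1-P$ are the two populations in the absence of decay.
For the number $N$ of output photons per pulse, $g^{(m)}=\langle N(N-1)\cdots(N-m+1)\rangle/\langle N\rangle^m$ is the auto-correlation at zero delay.

Call a photon \emph{early} if it appears during the pulse, and \emph{late} otherwise.
To leading order, an early photon at time $t$ followed by a late one has amplitude $\sqrt\gamma B(t)C(t)$.
A coherent field $\alpha(t)$ added to the output opens a second path to the same event, with amplitude $\alpha(t)b$.
The two paths cancel at every $t$ for
\begin{equation}\label{eq:alpha}
\alpha(t)=-\sqrt\gamma\,w(t),\qquad w(t)=B(t)C(t)/b,\qquad 0\le t\le T .
\end{equation}
The function $w$ is the weak value~\cite{AAV} of $\sigma$ for an emitter that ends in $\ket e$.
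The displacement can be applied at a beam splitter of transmission arbitrarily close to one.
After a collection loss with transmission $\eta_{\rm t}$, one injects $\sqrt{\eta_{\rm t}}\,\alpha$ and obtains the same $g^{(m)}$.

With this field, and with subscripts denoting the times $t_1$ and $t_2$, we find
\begin{equation}\label{eq:g2}
g^{(2)}=\frac{\gamma^2}{|b|^8}\iint_{0<t_1<t_2<T}|B_1|^4|C_2|^2\Big(2|AC_2+2B_2|^2+6|bC_2|^2\Big)\,dt_1dt_2+O(\eps^3).
\end{equation}
The remainder is uniform over all pulses with $|b|$ bounded away from zero.
Equation~\eqref{eq:g2} is also the \emph{infimum of $g^{(2)}$ over all square-integrable coherent fields}, whatever their strength, shape or duration (SM, Sec.~\ref{sm:corr}).
Its integral is positive for every pulse, so the quadratic law cannot be improved by displacement.

Among all inverting pulses with $|\Omega(t)|\le\Omega_{\max}$, including chirped and composite ones, the leading term is smallest for the square $\pi$-pulse with $T=\pi/\Omega_{\max}$.
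For this pulse,
\begin{equation}\label{eq:square}
g^{(2)}=\Big(\frac{39}{64}-\frac{16}{3\pi^2}\Big)\eps^2+O(\eps^3)\simeq0.069\,\eps^2 ,
\end{equation}
compared with $\eps/4$ for the bare emission~\cite{Fischer2018}.

For an unchirped $\pi$-pulse with accumulated area $\theta(t)$, the required field is $\alpha=-\frac12\sqrt\gamma\sin\theta$.
It has the shape of the pump when $\dot\theta\propto\sin\theta$, that is, for $\Omega(t)=\tau^{-1}\operatorname{sech}(t/\tau)$.
The attenuated pump copy $-\frac12\sqrt\gamma\,\tau\Omega(t)$ then suffices, and it lowers $g^{(2)}$ from $\gamma\tau$ to
\begin{equation}\label{eq:sech}
g^{(2)}=\frac{\pi^2-5}{4}(\gamma\tau)^2\,[1+o(1)] .
\end{equation}
The tails of this pulse are treated in SM, Sec.~\ref{sm:shapes}.

As an illustration, we evaluate the leading terms for an ideal TLS with the $204$~ps lifetime of Ref.~\cite{Giorgino}.
For a $15$~ps square pulse, $g^{(2)}$ drops from $1.8\times10^{-2}$ to $3.7\times10^{-4}$.
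For a sech pulse with an intensity full width at half maximum of $10$~ps, it drops from $2.8\times10^{-2}$ to $9.4\times10^{-4}$.

\subsection{Photon-number probabilities}

The statistics of the displaced light follow from a product of $2\times2$ matrices.
On the simplex $\Delta_k=\{0<t_1<\dots<t_k<T\}$, define
\begin{equation}\label{eq:S}
\begin{pmatrix}x_k\\y_k\end{pmatrix}=S(t_k)\cdots S(t_1)\begin{pmatrix}1\\0\end{pmatrix},\qquad
S=\frac1b\begin{pmatrix}0&-C^2\\B^2&-2BC\end{pmatrix},
\end{equation}
and
\begin{equation}\label{eq:phat}
\hat p_n=\gamma^{n-1}\int_{\Delta_{n-1}}|b\,x_{n-1}|^2+\gamma^n\int_{\Delta_n}|Ax_n+y_n|^2 .
\end{equation}
With $\mu=(1+\max|w|)^2\eps$, the exact probabilities before collection losses satisfy, for every $n$ and every $\eps$,
\begin{equation}\label{eq:pn}
\Big|\sqrt{p_n}-\sqrt{\hat p_n}\Big|\le\frac\mu2\left[\frac{\mu^{n-1}}{(n-1)!}+\frac{\mu^n}{n!}\right]^{1/2}.
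\end{equation}
Terms with index $n-1$ are omitted for $n=0$.
The cancellation is expressed by $x_1=0$, which leaves $p_2$ and $p_3$ both of order $\eps^2$.
Three-photon events therefore contribute to the leading term of $g^{(2)}$.
The higher auto-correlations are
\begin{equation}\label{eq:gm}
g^{(m)}=\frac{m!\,\gamma^{m-1}}{|b|^{2m-2}}\int_{\Delta_{m-1}}|x_{m-1}|^2+O(\eps^m),\qquad m\ge3 .
\end{equation}

For an inverting pulse $\hat p_0=0$, and hence
\begin{equation}\label{eq:p1}
p_1=1-O(\eps^2).
\end{equation}
The output state is pure, so $p_1$ is its fidelity with a one-photon Fock state in a single temporal mode.
The mean wave-packet overlap, which governs Hong-Ou-Mandel interference, is likewise $M=1-O(\eps^2)$.

Gating cannot reach Eq.~\eqref{eq:p1}.
Let a gate accept a photon of the bare emission at time $t$ with an arbitrary probability $m(t)$.
This covers acquisition windows with any timing jitter~\cite{Giorgino}, as well as amplitude modulators~\cite{Ates}.
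For every such gate and every inverting pulse with $|\Omega|\le\Omega_{\max}$,
\begin{equation}\label{eq:gate}
1-p_1^{\rm gate}\ \ge\ \gamma\int_0^TP\min(P,Q)\,dt-O(\eps^2)\ \ge\ \frac{\pi-2}{4}\,\frac{\gamma}{\Omega_{\max}}-O(\eps^2).
\end{equation}
The reason is that an early photon is sometimes the only photon.
An infinitely sharp gate opening at $t=T$ does give $g^{(2)}=0$, but it converts these events into vacuum.
Interference keeps them (Table~\ref{tab}).

\begin{table}[t]
\caption{\label{tab}\textbf{Leading errors for a square $\pi$-pulse.} The last column excludes collection losses. The filter parameters $\eta$ and $\Lambda$ are defined in Eq.~\eqref{eq:Lambda}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & $g^{(2)}$ & $1-p_1$\\ \hline
Bare emission & $\eps/4$ & $\eps/8$\\
Any time gate & depends on the gate & $\ge0.09\,\eps$\\
Infinitely sharp gate at $t=T$ & $0$ & $3\eps/8$\\
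Displacement, Eq.~\eqref{eq:alpha} & $0.069\,\eps^2$ & $0.13\,\eps^2$\\
Spectral filter & $0.10\,\Lambda T\,\eps$ & $1-\eta$\\
Displacement and spectral filter & $0.0033\,\Lambda T\,\eps^2$ & $1-\eta$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Spectral filtering}

Many sources already include an etalon.
We describe any stationary passive filter by its square-integrable impulse response $h$.
With $\varphi_0(t)=\sqrt\gamma e^{-\gamma t/2}$ for $t>0$, its single-photon transmission and effective bandwidth are
\begin{equation}\label{eq:Lambda}
\eta=\|h*\varphi_0\|^2>0,\qquad \Lambda=\frac{2}{\eta^2}\Big(\eta\|h\|^2+|\langle h,h*\varphi_0\rangle|^2\Big).
\end{equation}
A Lorentzian filter, $h(t)=\frac\kappa2e^{-\kappa t/2}$ for $t>0$, has $\eta=\kappa/(\kappa+\gamma)$ and $\Lambda=\kappa/2+\gamma$.

We keep $\gamma$, $h$ and the pulse shape fixed, $\Omega(t)=T^{-1}\Omega_1(t/T)$, and let $T\to0$.
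Displacement followed by filtering then gives
\begin{equation}\label{eq:cubic}
g^{(2)}=\frac{\Lambda\gamma^2J}{|b|^6}+o(T^3),\qquad
J=\int_0^T\Big|C(s)^2\!\int_0^sB^2dt+B(s)^2\!\int_s^TC^2dt\Big|^2ds\ \propto\ T^3 .
\end{equation}
This is again the infimum over all coherent fields, injected before or after the filter.
Furthermore, $J>0$ for every pulse.
No composite or chirped pulse can therefore turn the cubic law into a quartic one.
Among inverting pulses with real $\Omega$ and $|\Omega|\le\Omega_{\max}$, the square $\pi$-pulse is optimal, with
\begin{equation}\label{eq:Jsq}
J=\Big(\frac7{96}-\frac{11}{16\pi^2}\Big)T^3\simeq0.0033\,T^3 .
\end{equation}

The filter alone gives $g^{(2)}=\Lambda\gamma|\int BC\,dt|^2/|b|^4+o(T^2)$.
If $\int BC\,dt=0$ and $h$ has a square-integrable derivative, as for two cascaded Lorentzian filters, then Eq.~\eqref{eq:cubic} is reached with no added field at all.
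An example is the $3\pi$-pulse made of three square $\pi$-pulses of durations $T/4$, $T/2$ and $T/4$.

\subsection{Mismatch and dephasing}

We return to the unfiltered source.
Suppose that the injected field is $\alpha+\delta$, with an error $\delta$ supported on $[0,T]$ and $\|\delta\|=O(\sqrt\eps)$.
Then $g^{(2)}$ increases by
\begin{equation}\label{eq:mismatch}
\frac{2\|\delta\|^2}{|b|^2}\,[1+O(\sqrt\eps)]+O(\eps^{5/2}).
\end{equation}
The choice $\delta=-\alpha$ recovers the linear law of the bare source.
An amplitude error of $10\%$, or a phase error of $0.1$~rad, thus restores about $1\%$ of the bare $g^{(2)}$.

Dephasing during the pulse makes the two paths partly distinguishable.
For a square $\pi$-pulse and pure dephasing of the dipole at a rate $\Gamma\ll1/T$, the leading terms are
\begin{equation}\label{eq:deph}
g^{(2)}\simeq0.069\,\eps^2+0.052\,\eps\,\Gamma T .
\end{equation}
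The quadratic law survives at fixed $\Gamma$.
If $\Gamma$ grows as $\Omega^2$, as in the usual model of phonon-induced damping, the second term is independent of $T$ and sets a floor.
The result for a general Lindblad operator is given in SM, Sec.~\ref{sm:gate}.

\section{Discussion}

The closest earlier work is Ref.~\cite{Gonzalez}, which identified the destructive interference used here.
It treats Gaussian pulses numerically, with a leaked field proportional to the pump and at most two emissions.
The effect has since been invoked to explain the purity of a source driven by long pulses~\cite{Zahalka}.
By Eq.~\eqref{eq:mismatch}, a field whose shape differs from Eq.~\eqref{eq:alpha} reduces the linear term, possibly by a large factor, but does not remove it.
Correcting fluorescence with a coherent field was proposed earlier for continuous driving~\cite{Lopez}.
Robertson and Parkins found numerically that one selected temporal mode of a pulsed TLS is close to a displaced single photon~\cite{Robertson}, whereas our statements concern the entire output field.
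The cascade of Ref.~\cite{Hanschke} and polarization filtering of neutral excitons~\cite{Neutral} also suppress re-excitation strongly, but both need an additional level.
To our knowledge, the optimal field, the quadratic and cubic laws with their matching lower bounds, and the separation from all time gates are new.

Our results are predictions for a Markovian TLS and have not been tested experimentally.
Cavity memory and non-Markovian phonon effects lie outside the model, and the cubic law requires pulses shorter than the response time of the filter.
The lower bounds on $g^{(2)}$ cover coherent fields combined with loss or a fixed stationary filter.
They do not cover time-dependent or nonlinear elements.
Within this setting, the linear multi-photon error of resonant pumping can be removed completely, and Eqs.~\eqref{eq:g2} and \eqref{eq:cubic} give the part that must remain.

\clearpage
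\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Photon source}\label{sm:source}

Let $[\hat a(t),\hat a^\dagger(s)]=\delta(t-s)$.
The joint state of the emitter and the field at time $T$ has the form $\sum_k\int_{\Delta_k}\psi_k\otimes\hat a^\dagger(t_1)\cdots\hat a^\dagger(t_k)\ket0$.
After a displacement by $\alpha=-\sqrt\gamma w$, with any bounded $w$ on $[0,T]$, its amplitudes are
\begin{align}
\psi_k&=\gamma^{k/2}K(T,t_k)[\sigma-w(t_k)]K(t_k,t_{k-1})\cdots[\sigma-w(t_1)]K(t_1,0)\ket g,\label{s:amp}\\
\partial_tK(t,s)&=(-iH+\gamma X)K(t,s),\qquad K(s,s)=1,\qquad X=-\tfrac12\sigma^\dagger\sigma+w^*\sigma-\tfrac12|w|^2 .\nonumber
\end{align}
For $w=0$ this is the standard solution of the Markovian emission problem~\cite{Scattering}.
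The general case is the usual shift of a jump operator~\cite{WM}, and follows by applying $e^{-\|\alpha\|^2/2}e^{\int\alpha\hat a^\dagger}e^{-\int\alpha^*\hat a}$.
The rightmost factor inserts $\gamma w^*\sigma\,dt$ at any number of ordered times, which is the Dyson series of the second term of $X$.
The middle factor adds $\alpha$ to each emission vertex $\sqrt\gamma\sigma$.
The scalar factor gives the last term of $X$.

After the pulse, $\ket e$ emits one photon into the mode $\varphi(t)=\varphi_0(t-T)$.
The final field state is therefore
\begin{equation}\label{s:Phi}
\Phi=\Phi_g+\Phi_e\otimes\ket{1_\varphi},
\end{equation}
where $\Phi_g$ and $\Phi_e$ contain only early photons and have amplitudes $\langle g|\psi_k\rangle$ and $\langle e|\psi_k\rangle$.

Let $r=1+\max|w|$, so that $\mu=r^2\eps$.
For Eq.~\eqref{eq:alpha}, $r\le1+1/|b|$.
We have $\|\sigma-w\|\le r$ and $\|X\|\le r^2/2$.
Since $X+X^\dagger=-(\sigma-w)^\dagger(\sigma-w)\le0$, the propagator $K$ is a contraction.
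Duhamel's formula then gives $\|K(t,s)-U(t,s)\|\le\gamma r^2(t-s)/2$.
Denote by $\psi_k^0$ the amplitude \eqref{s:amp} with every $K$ replaced by $U$.
Replacing the factors one at a time, and using $|\Delta_k|=T^k/k!$, we obtain in $L^2(\Delta_k)$
\begin{equation}\label{s:bounds}
\|\psi_k\|,\ \|\psi^0_k\|\le\sqrt{\frac{\mu^k}{k!}},\qquad \|\psi_k-\psi_k^0\|\le\frac\mu2\sqrt{\frac{\mu^k}{k!}} .
\end{equation}
The factorials allow us to sum these estimates with any polynomial weight in $k$.

\section{Photon-number probabilities}\label{sm:pn}

Define the vectors $u_t=U(t,0)^\dagger\ket g$ and covectors $v_t=\bra eU(t,0)$.
Then $U(t,0)^\dagger\sigma U(t,0)=u_tv_t$ and $v_tu_s=\bra eU(t,s)\ket g$.
Because $U\in SU(2)$, we have $v_tu_s=-v_su_t$.
In particular,
\begin{equation}
v_tu_0=B(t),\qquad v_tu_T=-C(t),\qquad v_Tu_0=b .
\end{equation}
As $b\ne0$, the vectors $u_0$ and $u_T$ form a basis.
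Applying $v_T$ and $v_0$ shows that
\begin{equation}\label{s:ut}
u_t=[C(t)u_0+B(t)u_T]/b .
\end{equation}
Hence $u_tv_t-BC/b$ has, in this basis, the matrix $S(t)$ of Eq.~\eqref{eq:S}.
For an inverting pulse the basis is orthonormal, and Eq.~\eqref{s:ut} gives $|B|^2+|C|^2=1$.
Since $U(T,0)u_0=A\ket g+b\ket e$ and $U(T,0)u_T=\ket g$,
\begin{equation}\label{s:psi0}
\psi_k^0=\gamma^{k/2}\big[(Ax_k+y_k)\ket g+b\,x_k\ket e\big].
\end{equation}
By Eq.~\eqref{s:Phi}, $p_n=\|\langle e|\psi_{n-1}\rangle\|^2+\|\langle g|\psi_n\rangle\|^2$.
Equation~\eqref{eq:pn} now follows from Eq.~\eqref{s:bounds} and the triangle inequality.

The first products are
\begin{equation}\label{s:xy}
x_1=0,\qquad y_1=\frac{B_1^2}b,\qquad x_2=-\frac{B_1^2C_2^2}{b^2},\qquad y_2=-\frac{2B_1^2B_2C_2}{b^2}.
\end{equation}
Thus $\|\langle e|\psi_1\rangle\|=O(\eps^{3/2})$.
Applying Eq.~\eqref{s:bounds} to each component separately gives
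\begin{align}
p_2&=\frac{\gamma^2}{|b|^4}\int_{\Delta_2}|B_1|^4|C_2|^2|AC_2+2B_2|^2+O(\eps^3),\label{s:p2}\\
p_n&=\gamma^{n-1}|b|^2\int_{\Delta_{n-1}}|x_{n-1}|^2+O(\eps^n),\qquad n\ge3 .\label{s:p3}
\end{align}
Also $\langle N\rangle=|b|^2+O(\eps)$, and photon numbers above $n$ contribute $O(\eps^n)$ to any fixed moment.
This proves Eqs.~\eqref{eq:g2} and \eqref{eq:gm}.

By Eq.~\eqref{s:ut}, $B$ and $C$ never vanish together.
The pair $(B,C)$ moves continuously from $(0,b)$ to $(b,0)$, so there is an interval on which both are nonzero.
The integral in Eq.~\eqref{eq:g2} is therefore positive.

For $A=0$, Eq.~\eqref{eq:pn} gives $p_0\le\mu^2/4$, which proves Eq.~\eqref{eq:p1}.
The overlap is $M=\operatorname{Tr}\rho^2/\langle N\rangle^2$ with $\rho(t,s)=\langle\hat a^\dagger(s)\hat a(t)\rangle$.
Each photon-number sector contributes a positive operator to $\rho$, and the one-photon sector contributes a rank-one operator of trace $p_1$.
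Hence $M\ge p_1^2/\langle N\rangle^2=1-O(\eps^2)$.

\section{Correlation functions}\label{sm:corr}

Let $V$ be either the identity, for which $\eta=1$, or convolution with $h$.
A frequency-independent loss only rescales the added field.
The most general added field at the output can be written $V\alpha+\delta$, where $\delta\in L^2$ may depend on $T$.
We set $d=\|\delta\|$.
Normally ordered moments of the output are those of $V\hat a+\delta$ in the state $\Phi$.
Define the Fock-space-valued functions
\begin{equation}
Y_0(t)=(V\hat a)(t)\Phi,\qquad Y(t)=Y_0(t)+\tfrac12\delta(t)\Phi,\qquad Z(t,s)=(V\hat a)(t)(V\hat a)(s)\Phi .
\end{equation}
Then $g^{(2)}=G(\delta)/n(\delta)^2$, where
\begin{equation}\label{s:G}
G(\delta)=\|Z+\delta\otimes Y+Y\otimes\delta\|^2,\qquad n(\delta)=\|Y_0+\delta\,\Phi\|^2 .
\end{equation}
We will use the identity
\begin{equation}\label{s:sym}
\|\delta\otimes Y+Y\otimes\delta\|^2=2d^2\|Y\|^2+2\Big\|\int\delta^*Y\,dt\Big\|^2
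\end{equation}
and the following consequences of Eq.~\eqref{s:bounds}:
\begin{equation}\label{s:lead}
\Phi=A\ket0+b\ket{1_\varphi}+O(\sqrt\eps),\qquad Y_0=b\,(V\varphi)\ket0+O(\sqrt\eps).
\end{equation}

\subsection{The filtered correlation}

For $f$ supported on $[0,T]$, we have $Vf=\int f(s)h(\cdot-s)\,ds$.
The Cauchy-Schwarz inequality gives
\begin{equation}\label{s:V}
\|Vf\|\le\sqrt T\,\|h\|\,\|f\|,\qquad \Big\|Vf-h\int f\Big\|\le\sqrt T\,\omega(T)\|f\| ,
\end{equation}
where $\omega(T)=\sup_{0\le s\le T}\|h(\cdot-s)-h\|\to0$.
Both operator bounds also hold for Fock-space-valued $f$.

Let $\hat a_E$ be the restriction of $\hat a$ to $[0,T]$.
There is at most one late photon, so
\begin{equation}
\hat a\hat a\Phi=\hat a_E\hat a_E\Phi+(\hat a_E\Phi_e)\otimes\varphi+\varphi\otimes(\hat a_E\Phi_e).
\end{equation}
The first term has norm $O(T)$, which $V\otimes V$ reduces to $O(T^2)$.
By Eqs.~\eqref{s:bounds} and \eqref{s:xy}, up to an error of total norm $O(T^{3/2})$, $\hat a_E(t)\Phi_e$ is the one-photon state with wave function
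\begin{equation}
s\mapsto-\frac\gamma b\,B(\min\{s,t\})^2\,C(\max\{s,t\})^2 .
\end{equation}
Its integral over $t$ is a state $\xi$ with $\|\xi\|^2=\gamma^2J/|b|^2$.
Equation~\eqref{s:V} then yields
\begin{equation}\label{s:Z}
Z=(h\otimes V\varphi+V\varphi\otimes h)\,\xi+o(T^{3/2}).
\end{equation}
Since $\varphi\to\varphi_0$ in $L^2$ and $n(0)\to\eta|b|^2$, Eq.~\eqref{eq:cubic} follows.

To prove $J>0$, put $f_1(s)=\int_0^sB^2$ and $f_2(s)=-\int_s^TC^2$.
Then $J=\int|f_1f_2'-f_1'f_2|^2$.
Suppose $J=0$, so that this continuous Wronskian vanishes identically.
The derivative $(f_1',f_2')=(B^2,C^2)$ is never zero, so the common zeros of $f_1$ and $f_2$ are isolated.
Between them, the point $[f_1:f_2]$ of the complex projective line is constant and equals $[B^2:C^2]$.
By continuity, $[B^2:C^2]$ is constant on $[0,T]$.
But it equals $[0:1]$ at $s=0$ and $[1:0]$ at $s=T$, a contradiction.

The filter without an added field corresponds to $\delta=-V\alpha=\sqrt\gamma\,h\int w+o(T)$.
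Inserting this and Eq.~\eqref{s:lead} into Eq.~\eqref{s:G} gives $g^{(2)}=\Lambda\gamma|\int w|^2/|b|^2+o(T^2)$, as stated in the main text.
If $\int w=0$ and $h'\in L^2$, then $\omega(T)\le T\|h'\|$ and $d=O(T^2)$.
The terms containing $\delta$ are then absorbed in the remainder of Eq.~\eqref{s:Z}, and Eq.~\eqref{eq:cubic} holds.
For the three-segment pulse, $BC=-\frac12\sin\theta$ and $\int\sin\theta\,dt=\frac2\pi(\frac T4-\frac T2+\frac T4)=0$.

\subsection{Optimality over all coherent fields}

We first show that $|\langle Z,\delta\otimes Y_0\rangle|\le\zeta d$ for all $\delta$, where
\begin{equation}\label{s:zeta}
\zeta=O(\eps^{3/2})\ \text{ without a filter},\qquad \zeta=O(T^2)\ \text{ with a filter}.
\end{equation}
The remainder of $Y_0$ in Eq.~\eqref{s:lead} contributes $O(\sqrt\eps)\|Z\|d$.
This has the required size, because $\|Z\|$ is $O(\eps)$ and $O(T^{3/2})$ in the two cases.
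The main term of $Y_0$ probes only the vacuum component of $Z$, which comes from the two-photon part of $\Phi$.
That part consists of an early-early amplitude of norm $O(\eps)$ and an early-late amplitude of norm $O(\eps^{3/2})$.
Without a filter, the former is orthogonal to $\delta\otimes\varphi$.
With a filter, Eq.~\eqref{s:V} reduces both to $O(T^2)$.
This proves Eq.~\eqref{s:zeta}.

Next, project $Y$ orthogonally to $\Phi$ in Fock space.
This removes its dependence on $\delta$, and Eq.~\eqref{s:lead} gives
\begin{equation}
\|Y\|^2\ge\nu-O(\sqrt\eps),\qquad \nu=\eta|b|^2(1-|A|^2)=\eta|b|^4 .
\end{equation}
We expand Eq.~\eqref{s:G}, using the symmetry of $Z$ and Eq.~\eqref{s:sym}.
For small $\eps$ and all $\delta$,
\begin{equation}\label{s:low}
G(\delta)\ge G(0)-4\zeta d-2\|Z\|d^2+2\|Y\|^2d^2\ge G(0)-\frac{8\zeta^2}\nu+\nu d^2 .
\end{equation}
The last step uses $2\|Y\|^2-2\|Z\|\ge3\nu/2$ and $4\zeta d\le\nu d^2/2+8\zeta^2/\nu$.

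It remains to control the normalization.
For small $\eps$, $n(0)$ is bounded away from zero and is at most $2$.
If $d\ge3$, then $n(\delta)\ge(3-\sqrt2)^2>2$, and $\langle N^2\rangle\ge\langle N\rangle^2$ gives $g^{(2)}\ge1/2$.
If $d\le3$, then $n(\delta)^2\le n(0)^2(1+cd)$ for a constant $c$.
Set $\chi=8\zeta^2/\nu+c^2G(0)^2/(4\nu)$.
Since $\nu d^2\ge cG(0)d-c^2G(0)^2/(4\nu)$, Eq.~\eqref{s:low} implies $G(\delta)\ge[G(0)-\chi](1+cd)$.
In both cases, for small $\eps$,
\begin{equation}
\frac{G(\delta)}{n(\delta)^2}\ge\frac{G(0)-\chi}{n(0)^2}.
\end{equation}
The correction $\chi$ is $O(\eps^3)$ without a filter and $O(T^4)$ with one.
Hence Eqs.~\eqref{eq:g2} and \eqref{eq:cubic} are the infima over all coherent fields, within their stated remainders.

Finally, let $V=1$, and let $\delta$ be supported on $[0,T]$ with $d=O(\sqrt\eps)$.
Then $\delta$ is orthogonal to $\varphi$, so $\|\int\delta^*Y\|=O(\sqrt\eps\,d)$.
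Also $\|Y\|^2$ and $n(\delta)$ both equal $|b|^2+O(\sqrt\eps)$.
The expansion of Eq.~\eqref{s:G} becomes
\begin{equation}
G(\delta)=G(0)+2|b|^2d^2[1+O(\sqrt\eps)]+O(\eps^{3/2}d).
\end{equation}
With $2\eps^{3/2}d\le\sqrt\eps\,d^2+\eps^{5/2}$, this proves Eq.~\eqref{eq:mismatch}.

\section{Pulse shapes}\label{sm:shapes}

\subsection{Square pulses}

For an inverting pulse, the leading term of Eq.~\eqref{eq:g2} is
\begin{equation}\label{s:inv}
\gamma^2\int_0^Tds\,\big[8P(s)Q(s)+6Q(s)^2\big]\int_0^sP(t)^2dt .
\end{equation}
Write $P=\sin^2(\vartheta/2)$, where $\vartheta\in[0,\pi]$ is the polar angle of the Bloch vector.
It runs from $0$ to $\pi$ with $|\dot\vartheta|\le\Omega_{\max}$.
For any continuous $F\ge0$, it follows that
\begin{equation}\label{s:speed}
\int_{t_0}^{t_1}F(\vartheta(t))\,dt\ge\frac1{\Omega_{\max}}\Big|\int_{\vartheta(t_0)}^{\vartheta(t_1)}F\,d\vartheta\Big| ,
\end{equation}
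with equality for the square $\pi$-pulse of height $\Omega_{\max}$.
Applying this to the inner and then the outer integral of Eq.~\eqref{s:inv} proves that this pulse is optimal.

To evaluate it, let $R(\vartheta)=\int_0^\vartheta P^2d\vartheta'=\frac38\vartheta-\frac12\sin\vartheta+\frac1{16}\sin2\vartheta$.
The integrals of $R$, $R\cos\vartheta$ and $R\cos2\vartheta$ over $[0,\pi]$ are $\frac{3\pi^2}{16}-1$, $-\frac23$ and $\frac13$.
Using $4PQ=\frac12(1-\cos2\vartheta)$ and $Q^2=\frac38+\frac12\cos\vartheta+\frac18\cos2\vartheta$ in Eqs.~\eqref{s:p2} and \eqref{s:p3}, we obtain, up to $O(\eps^3)$,
\begin{equation}\label{s:sq}
p_2=\frac{\eps^2}{\pi^2}\int_0^\pi4PQR\,d\vartheta=\Big(\frac3{32}-\frac2{3\pi^2}\Big)\eps^2,\qquad
p_3=\frac{\eps^2}{\pi^2}\int_0^\pi Q^2R\,d\vartheta=\Big(\frac9{128}-\frac2{3\pi^2}\Big)\eps^2 .
\end{equation}
The sum $2p_2+6p_3$ gives Eq.~\eqref{eq:square}.
The first Dyson term of the vacuum amplitude $\bra gK(T,0)\ket g$ is $\frac\gamma2\int(\frac12+P)\sin\vartheta\,dt=\eps/\pi$.
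Therefore $1-p_1=(\frac{21}{128}-\frac1{3\pi^2})\eps^2+O(\eps^3)$, as listed in Table~\ref{tab}.

For an inverting pulse with real $\Omega$, we have $B^2=P$ and $C^2=Q$.
Applying Eq.~\eqref{s:speed} to the inner and outer integrals of $J$ gives
\begin{equation}
J\ge\frac1{16\,\Omega_{\max}^3}\int_0^\pi\big[\pi-2\sin\vartheta+(2\vartheta-\pi)\cos\vartheta\big]^2d\vartheta=\frac{7\pi^3/6-11\pi}{16\,\Omega_{\max}^3}.
\end{equation}
Equality holds for the square pulse, which proves Eq.~\eqref{eq:Jsq}.

\subsection{Hyperbolic-secant pulses}

We truncate the pulse and its copy to $|t|\le\ell\tau$ with $\ell=\ln(1/\gamma\tau)$, so that $\eps=2\ell\gamma\tau$.
Let $\theta=2\arctan e^{t/\tau}$, for which $\sin\theta=\tau\Omega$, and let $\theta_0=\theta(-\ell\tau)=O(\gamma\tau)$.
Then
\begin{equation}
B=\sin\frac{\theta-\theta_0}2,\quad C=\cos\frac{\theta+\theta_0}2,\quad A=\sin\theta_0,\quad b=\cos\theta_0,\quad w=\frac{\sin\theta-\sin\theta_0}{2\cos\theta_0}.
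\end{equation}
The pump copy differs from $\alpha$ by $d^2=O(\eps\theta_0^2)$, and setting $\theta_0=0$ in Eq.~\eqref{eq:g2} changes it by $O(\eps^2\theta_0)$.
By Eq.~\eqref{eq:mismatch} and the uniformity of the remainders, all errors are $o((\gamma\tau)^2)$.
As $\ell\to\infty$, Eq.~\eqref{s:inv} with $dt=\tau\,dP/(2PQ)$ becomes
\begin{equation}
\frac{(\gamma\tau)^2}4\int_0^1\big[-\ln(1-P)-P\big]\Big(2+\frac6P\Big)dP=\frac{\pi^2-5}4(\gamma\tau)^2 ,
\end{equation}
which proves Eq.~\eqref{eq:sech}.
The leading bare value is $2\gamma\int PQ\,dt=\gamma\tau$.

\section{Gating and dephasing}\label{sm:gate}

\subsection{Time gates}

Consider an inverting pulse and use Eq.~\eqref{s:bounds} with $w=0$.
A late photon alone has probability $q=1-O(\eps)$.
Up to an integrated error $O(\eps^2)$, an early photon alone has density $\gamma P^2$, and an early photon followed by a late one has density $\gamma PQ$.
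Let $\bar m=\int m|\varphi|^2$ be the acceptance of the late photon.
Adding the events in which a lone photon is rejected, or both photons of a pair are accepted,
\begin{equation}
1-p_1^{\rm gate}\ge q(1-\bar m)+\gamma\int_0^T\big[P^2(1-m)+PQ\,m\bar m\big]dt-O(\eps^2).
\end{equation}
Now $m\bar m\ge m-(1-\bar m)$, and $q\ge\gamma\int PQ\,dt$ for small $\eps$.
The terms proportional to $1-\bar m$ thus have a nonnegative sum.
The remaining integrand, $P^2(1-m)+PQm$, is at least $P\min(P,Q)$.
Equation~\eqref{eq:gate} follows from Eq.~\eqref{s:speed} and
$\int_0^\pi P\min(P,Q)\,d\vartheta=R(\pi/2)+\pi/16=(\pi-2)/4$.
A sharp gate at $t=T$ loses $\gamma\int P^2dt$ to leading order, which is $3\eps/8$ for the square pulse.

\subsection{Markovian noise}

Let a Lindblad operator $L(t)$ act during an inverting pulse, with $\lambda=\int_0^T\|L\|^2dt\le1$.
Pure dephasing after the pulse does not change the photon number.
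We treat $L$ as emission into a second, unobserved channel.
Equation~\eqref{s:amp} then acquires vertices $L(s)$, and the generator of $K$ acquires the term $-L^\dagger L/2$.
The proof of Eq.~\eqref{s:bounds} carries over.
The amplitude with $k$ early photons and $j$ noise events has norm at most $(\mu^k\lambda^j/k!j!)^{1/2}$, and replacing $K$ by $U$ changes it by at most $(\mu+\lambda)/2$ times this bound.

Up to $O(\eps(\eps+\lambda)^2)$, the only new contribution to $g^{(2)}$ has $k=j=1$ and final state $\ket e$.
Let $L_{ij}(s)$ be the matrix of $U(s,0)^\dagger L(s)U(s,0)$ in the orthonormal basis $(u_0,u_T)$, indexed by $0$ and $1$.
Since $S_{00}=0$, the amplitude is $b\sqrt\gamma\,S_{01}(t)L_{10}(s)$ if the noise event comes first, and $b\sqrt\gamma\,L_{01}(s)S_{10}(t)$ otherwise.
Thus $g^{(2)}$ increases by
\begin{equation}
2\gamma\int_0^Tds\Big[|L_{10}(s)|^2\int_s^TQ^2dt+|L_{01}(s)|^2\int_0^sP^2dt\Big]+O\big(\eps(\eps+\lambda)^2\big).
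\end{equation}
For $L=\sqrt{2\Gamma}\,\sigma^\dagger\sigma$, both squared matrix elements equal $2\Gamma PQ$.
For the square pulse the two terms are equal, and Eq.~\eqref{s:sq} gives the increase $(\frac3{16}-\frac4{3\pi^2})\,\eps\,\Gamma T$.
This is Eq.~\eqref{eq:deph}.

\end{document}
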